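# One-dimensional multicomponent Fermi gas in a trap: exact leading correction to bosonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional Fermi gas with many spin components resembles a gas of spinless bosons. We determine the leading difference between the two in a harmonic trap, at any finite value of the scaled repulsion. The number of components grows while the number of atoms in each stays fixed. Both ground-state energies are of order $N^2\hbar\omega$, and we prove that their difference tends to a finite multiple of $\hbar\omega$. The limit is the minimum of an explicit classical functional that involves only the Lieb–Liniger pressure. This also gives the leading difference of the Tan contacts, of relative order $N^{-2}$, averaged over any interval of the scaled coupling. The result covers balanced and imbalanced mixtures.

## 1. Introduction

In one dimension the effect of quantum statistics depends strongly on the number of internal states. The LENS experiment [1] varied the number of fermionic components $N_c$ from one to six at a fixed number $N_p$ of atoms per component. The breathing frequency moved towards the bosonic value. Matveeva and Astrakharchik [2] studied this system by diffusion Monte Carlo. They found that the rescaled contact depends only weakly on $N_p$ and is close to that of a Bose gas.

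For the homogeneous gas, Yang and You [3] deduced from the Bethe ansatz that the energy tends to the Lieb–Liniger value [4] as $N_c\to\infty$. Guan, Ma and Wilson [5] obtained weak- and strong-coupling expansions. Decamp et al. [6] combined the equation of state with the local density approximation (LDA), explained the $N^{5/2}$ scaling of the contact, and related the contact at infinite repulsion to the Young diagram of the state. Laird et al. [7] examined the dependence on $N_p$ for up to four components. Near infinite repulsion the gas maps to a spin chain [8], and the corresponding dilute regime has been studied rigorously in [9].

These approaches do not give the difference between fermions and bosons at finite coupling and fixed $N_p$. Each component then has a Fermi wavelength comparable to the size of the cloud, so the Pauli principle cannot be treated locally. The difference is also smaller than the total energy by a factor $N^{-2}$.

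Below we calculate this difference exactly in the limit $N_c\to\infty$. The Bethe ansatz enters only through the equation of state of spinless bosons.

## 2. The model Hamiltonian and parameters

In units $\hbar=m=\omega=1$,
$$
H=\sum_{i=1}^N\Big(-\tfrac12\partial_i^2+\tfrac12x_i^2\Big)+g\sum_{i<j}\delta(x_i-x_j),\qquad g=-\frac2{a_s}=\alpha\sqrt N . \tag{1}
$$
We fix $\alpha\in(0,\infty)$, so the scaling parameter of [2] is $Na_s^2=4/\alpha^2$. Let $E_F$ be the ground-state energy of the Fermi mixture and $E_B$ that of $N$ spinless bosons.

Each component contains at most $q$ atoms, with $q$ fixed. Let $\lambda_n$ be the number of components with at least $n$ atoms, and assume
$$
\lambda_n/N\to\nu_n>0,\qquad n=1,\dots,q .
$$
The balanced gas has $q=N_p$, $\lambda_n=N_c$ and $\nu_n=1/N_p$.

The Lieb–Liniger energy density is $\varepsilon(\rho)=\frac12\rho^3e(\alpha/\rho)$. It is convex and independent of boundary conditions [4, 10]. It is analytic for $\rho>0$ and not linear, hence strictly convex. In the variable $z=x/\sqrt N$ the bosonic LDA profile satisfies
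$$
\varepsilon'(\rho(z))=(\mu_0-z^2/2)_+,\qquad \int\rho\,dz=1 .
$$
It is continuous, even and decreasing in $|z|$. We call the interval $\{\rho>0\}$ the cloud. The fraction of atoms to the left of $z$ and the local pressure are
$$
s(z)=\int_{-\infty}^z\rho\,dz',\qquad p(z)=\int_z^\infty z'\rho\,dz'=\rho\varepsilon'-\varepsilon . \tag{2}
$$
Inside the cloud we use $z$ and $s\in(0,1)$ interchangeably. A prime on a function of position means $d/dz$.

## 3. Methods

### 3.1. Flavour representation

Let $E_\mu$ be the lowest energy among functions whose permutation symmetry is the Young diagram $\mu$. By Young's rule, the functions antisymmetric within each component contain exactly the types $\mu\trianglelefteq\lambda$ in the dominance order. Moreover,
$$
E_F=\min_{\mu\trianglelefteq\lambda}E_\mu=E_\lambda . \tag{3}
$$
The second equality is the Lieb–Mattis theorem [11]. The ground state is unique, and positive where the atoms of each component are ordered. It therefore overlaps the free ground state, which is purely of type $\lambda$.

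Consider now bosons with $d$ auxiliary flavours, described by symmetric functions $\Phi:\mathbb R^N\to(\mathbb C^d)^{\otimes N}$. By Schur–Weyl duality they contain exactly the types with at most $d$ rows. Thus $E_F$ is an energy level of bosons with only $q$ flavours. We write $P_{ij}$ for the exchange of two flavours and $O_i$ for a matrix $O$ acting on atom $i$.

Let $\Psi>0$ be the normalised spinless Bose ground state. For $\Phi=f\Psi$,
$$
\mathcal D(\Phi):=\langle\Phi,(H-E_B)\Phi\rangle=\tfrac12\sum_i\|\partial_if\|_\Psi^2, \tag{4}
$$
where the subscript $\Psi$ denotes the weight $\Psi^2$.

**Lemma 1.** *We have $E_B\le CN^2$ and, at equal $g$, $E_B(N)-E_B(N-1)\le CN$. For normalised states with $\mathcal D=o(N^2)$, the empirical measure of the points $z_i$ converges weakly to $\rho\,dz$ in probability.*

The argument is standard [10] and is given in the first appendix. Since $s(z)$ is continuous, the empirical distribution function then converges uniformly.

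### 3.2. Macroscopic flavour profiles

Take normalised symmetric states with bounded $\mathcal D$. Let $O(z)$ be a smooth Hermitian matrix function, constant near $\pm\infty$, and put
$$
X_O=N^{-1}\sum_iO(z_i)_i .
$$
These operators are bounded, depend linearly and positively on $O$, and have commutators of order $1/N$. Modulo sequences vanishing in norm, they generate a separable commutative $C^*$-algebra. Its characters are positive matrix-valued measures of total trace one on $[-\infty,\infty]$. This is the usual classical limit of mean-field observables [12].

Along a subsequence, the expectation of every polynomial $\mathcal P(X)$ therefore converges to its integral against a probability measure $\mathbb P$. By Lemma 1, $\mathbb P$-almost every matrix measure has the form $M(z)\rho(z)\,dz$, where $M(z)$ is a density matrix. The variable $X_O$ becomes $\int\operatorname{tr}(OM)\rho\,dz$.

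Likewise, $\frac12\sum_j\langle\partial_jf,\mathcal P(X)\partial_jf\rangle_\Psi$ converges to the integral of $\mathcal P$ against a positive measure $\tau$. Its total mass is $\lim\mathcal D$.

The $m$-th Casimir operator of $U(d)$ acts on type $\mu$ as $\sum_n\mu_n^m+O(N^{m-1})$. Consequently, as in [13], projecting $\Phi$ on symmetry types gives a random diagram $\mu$ with
$$
\mu/N\ \longrightarrow\ \text{ordered spectrum of }\ \overline M=\int M\rho\,dz\qquad\text{in law.} \tag{5}
$$

## 4. System energy and contact

For $u\in H^1_{\rm loc}((0,1);\mathbb C^d)$ with $|u|=1$, define
$$
I[u]=\frac1\alpha\int_0^1p\,\Big|\frac{du}{ds}\Big|^2ds=\frac1\alpha\int\frac p\rho\,|u'|^2dz .
$$

**Theorem.** *For every $\alpha>0$,*
$$
\boxed{\ \lim_{N\to\infty}(E_F-E_B)=\mathcal I(\alpha):=\inf\Big\{I[u]:\ d=q,\ \int_0^1uu^\dagger ds=\operatorname{diag}(\nu_1,\dots,\nu_q)\Big\}.\ } \tag{6}
$$

The components of $u$ act as $q$ orthogonal orbitals whose total density is constrained to be the bosonic one. Thus (6) is a weighted version of the constrained kinetic energy of density functional theory [14].

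The weight corresponds to an inverse effective mass $2p/(\alpha\rho^2)=2e/\gamma-de/d\gamma$, where $\gamma=\alpha/\rho$. This is the magnon mass of the homogeneous gas, studied in [15] and obtained exactly by Ristivojevic [16] from the Bethe ansatz. Here it is derived for macroscopic flavour textures in the trap.

### 4.1. Energy of a pinned texture

Let $u(z)$ be a smooth unit vector with $u^\dagger u'=0$ and $u'$ compactly supported. Let $0\le\zeta\le1$ be smooth, and either compactly supported or identically one. Define
$$
\mathcal N=\sum_i\zeta(z_i)^2\big(1-u(z_i)u(z_i)^\dagger\big)_i .
$$
Let $\Delta_N(u,K)$ be the lowest eigenvalue of $H-E_B+K\mathcal N/N$ on symmetric states. The classical limit of $\mathcal N/N$ is
$$
\mathfrak n_u(M)=\int\zeta^2(1-u^\dagger Mu)\rho\,dz .
$$

Fix a unit vector $e_0$. Let $U(z)$ be a unitary solution of $U'=(u'u^\dagger-uu'^\dagger)U$ with $Ue_0=u$. Put $a=U^\dagger u'$, so that $a\perp e_0$ and $|a|=|u'|$. We write $\|a\|_\rho^2=\int|a|^2\rho\,dz$.

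**Proposition 1.** *Let $v(z)\perp e_0$ be smooth, with compact support in $\{\zeta=1\}$. For $K\ge1$,*
$$
\limsup_{N\to\infty}\Big|\Delta_N(u,K)-\frac1\alpha\int p\operatorname{Re}(a^\dagger v)\,dz\Big|\le\|a\|_\rho\|a-\rho v\|_\rho+C\,\frac{1+\|a\|_\infty}{\sqrt K}. \tag{7}
$$
*The constant $C$ depends only on $\alpha$, $v$, $\zeta$ and an upper bound for $\|a\|_\rho$.*

The proof is in the second appendix. Taking $v$ close to $a/\rho$ shows that a strongly pinned texture costs $I[u]$.

### 4.2. Upper bound

Let $u$ be admissible in (6), with $I[u]<\infty$. We add one flavour so that the first $q$ rows of the diagram become slightly shorter than those of $\lambda$. Choose an integer $m$ such that $w=\int_0^1ue^{-2\pi ims}ds$ satisfies $|w|\le\nu_q/2$, and set
$$
\tilde u=\big(\sqrt{1-\eta}\,u,\ \sqrt\eta\,e^{2\pi ims}\big).
$$
Then $I[\tilde u]\to I[u]$ as $\eta\to0$. The inequality $2\sqrt\eta\,|w|xy\le\frac12\eta\nu_qx^2+\frac12\nu_qy^2$ gives
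$$
\int_0^1\tilde u\tilde u^\dagger ds\le\operatorname{diag}\big(\nu_1-\tfrac12\eta\nu_q,\ \dots,\ \nu_q-\tfrac12\eta\nu_q,\ \eta+\tfrac12\nu_q\big).
$$
For small $\eta$, the $n$-th largest eigenvalue is therefore strictly below $\nu_n$ for every $n\le q$.

Make $\tilde u$ constant near the edges of the cloud, smooth it, and adjust its phase so that $\tilde u^\dagger\tilde u'=0$. This can be done preserving the strict inequalities and increasing $I$ by an arbitrarily small amount.

Apply Proposition 1 with $\zeta\equiv1$, first choosing $v$ close to $a/\rho$ and then $K$ large. The pinned ground states have $\limsup\mathcal D\le I[\tilde u]+o_K(1)$, and the $\mathbb P$-mean of $\mathfrak n_{\tilde u}$ is $O(1/K)$. Hence $\overline M$ is close to $\int\tilde u\tilde u^\dagger ds$ with probability $1-o_K(1)$.

By (5), the event that $\mu_n<\lambda_n$ for all $n\le q$ has asymptotic probability $1-o_K(1)$. On this event $\mu\trianglelefteq\lambda$, so $E_\mu\ge E_F$ by (3). All other types have $E_\mu\ge E_B$. Therefore
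$$
(E_F-E_B)\operatorname{Prob}(\mu\trianglelefteq\lambda)\le\mathcal D .
$$
Letting $N\to\infty$, then $K\to\infty$, and removing the approximations gives $\limsup(E_F-E_B)\le\mathcal I(\alpha)$.

### 4.3. Lower bound

Take $d=q$ and let $\Phi$ be a ground state of type $\lambda$. By the upper bound, $\mathcal D=E_F-E_B$ is bounded. Construct $\mathbb P$ and $\tau$ along a subsequence realising the lower limit.

For a polynomial $\mathcal P$, the state $\mathcal P(X)\Phi$ is symmetric and $\sum_j\|\partial_j\mathcal P(X)\|^2=O(N^{-2})$. Use it as a trial state for $\Delta_N(u,K)$. With $\Delta=\liminf\Delta_N$ we get
$$
\int|\mathcal P|^2d\tau\ge\int|\mathcal P|^2\big(\Delta(u,K)-K\mathfrak n_u\big)\,d\mathbb P .
$$
Polynomials are dense among continuous functions, so the absolutely continuous part of $\tau$ satisfies
$$
\frac{d\tau}{d\mathbb P}(M)\ge\sup_{u,\zeta,K}\big[\Delta(u,K)-K\mathfrak n_u(M)\big]\qquad\text{almost surely.} \tag{8}
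$$
The supremum can be taken over a countable family, because each function in it is continuous in $M$.

Proposition 2 in the next section shows that almost every $M$ is a rank-one projector of class $H^1_{\rm loc}$. Fix such an $M$. Solving $u'=M'u$ gives $M=uu^\dagger$ with $u\in H^1_{\rm loc}$ and $u^\dagger u'=0$.

Let $J$ be a compact interval in the cloud, and take $\zeta$ supported in $J$. Replace $u$ by constants outside $J$. Mollify it at scale $h$, normalise, and adjust the phase. The resulting smooth textures $u_h$ satisfy
$$
a_h\to a\ \text{ in }L^2,\qquad \|a_h\|_\infty\le Ch^{-1/2},\qquad \mathfrak n_{u_h}(M)\le Ch^2 .
$$
Choose $K=h^{-3/2}$. Then both $K\mathfrak n_{u_h}(M)$ and the last term of (7) vanish as $h\to0$. The supremum in (8) is thus at least
$$
\frac1\alpha\int p\operatorname{Re}(a^\dagger v)\,dz-\|a\|_\rho\|a-\rho v\|_\rho .
$$
Let $\{\zeta=1\}$ exhaust $J$ and let $v\to a/\rho$ in $L^2(J)$. Then let $J$ exhaust the cloud. We obtain $d\tau/d\mathbb P\ge I[u]$ for the original $u$.

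By (5), $\overline M$ has spectrum $\nu$ almost surely. A constant rotation therefore makes $u$ admissible in (6), and
$$
\liminf(E_F-E_B)\ge\int I[u]\,d\mathbb P\ge\mathcal I(\alpha). \tag{9}
$$
This proves the theorem. ∎

### 4.4. Dependence on the number of atoms per component

For the balanced gas, with $p_0$ the pressure at the trap centre,
$$
\frac{4p_0}{3\alpha}\,(N_p^2-1)\ \le\ \mathcal I(\alpha)\ \le\ \frac{\pi^2}{3\alpha}\,(N_p^2-1)\int_0^1p\,ds . \tag{10}
$$
The two bounds differ by a factor of at most $\pi^2/4$. The relative energy difference is therefore of exact order $(1-N_p^{-2})/N_c^2$.

The upper bound follows from Harriman's orbitals [17], $u_n=q^{-1/2}\exp[2\pi i(n-\frac{q+1}2)s]$.

For the lower bound, note that $dp/ds=-z$ and that $z(s)$ is convex for $s\ge\frac12$. Hence $p$ is a concave function of $(2s-1)^2$, which gives $p\ge4p_0s(1-s)$. The functions $\sqrt q\,u_n$ are orthonormal, and the Legendre form $\int s(1-s)|d\phi/ds|^2ds$ has eigenvalues $l(l+1)$. Summing the lowest $q$ of them proves (10).

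For large $N_p$ the upper bound is sharp:
$$
\lim_{N_p\to\infty}\frac{\mathcal I(\alpha)}{N_p^2}=\frac{\pi^2}{3\alpha}\int_0^1p\,ds . \tag{11}
$$
To see this, cut $(0,1)$ into intervals $J$. Restricted to $J$, the orthonormal family has occupation numbers at most one and total occupation $q|J|$. Filling the lowest Neumann levels bounds its kinetic integral below by $\frac13\pi^2q^3|J|(1+o(1))$. Weight each interval by $\min_Jp$, divide by $q\alpha$, and refine the partition.

As a check, let $\alpha\to\infty$. Then $\rho=\sqrt{2-z^2}/\pi$ and $p=\pi^2\rho^3/3$, so (11) gives $\mathcal I\simeq64\sqrt2\,N_p^2/(135\alpha)$. The strong-coupling LDA of [6] has the energy shift $-128\sqrt2\,Z_1N^2/(45\pi^2\alpha)$, where $Z_1=1-\pi^2/(6N_c^2)+\dots$. Its leading difference from the bosonic value is the same.

### 4.5. Contact

As in [2], the contacts are $C_{F,B}=dE_{F,B}/da_s$, and they scale as $N^{5/2}$. Let a bar denote the average over $a_s$ between the values corresponding to $\alpha_1<\alpha_2$. Applying the theorem at the two endpoints gives
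$$
\overline C_F-\overline C_B=\sqrt N\;\frac{\alpha_1\alpha_2}2\,\frac{\mathcal I(\alpha_2)-\mathcal I(\alpha_1)}{\alpha_2-\alpha_1}+o(\sqrt N). \tag{12}
$$
The near coincidence of fermionic and bosonic contacts thus holds to relative order $N^{-2}$ at equal $N$, and (12) gives the coefficient of that order.

## 5. Correlation functions

It remains to show that the flavours are aligned locally. We work in the sector $y_1<\dots<y_N$ and label the flavour factors by rank. On the wall $y_k=y_{k+1}$, symmetry requires $P_{k,k+1}\Phi=\Phi$.

Fix $0<\beta<\frac12$, and call $k$ a bulk index if $\beta N\le k\le(1-\beta)N$.

**Lemma 2.** *There is $c>0$ such that, for large $N$ and every bulk index $k$, any normalised spinless Bose state vanishing on $y_k=y_{k+1}$ has energy at least $E_B+cN$.*

The proof is in the third appendix.

**Proposition 2.** *If $\mathcal D$ is bounded, then $\mathbb P$-almost every $M$ is a rank-one projector and belongs to $H^1_{\rm loc}$ in the cloud.*

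*Proof.* We use the argument of the detectability lemma [18]. Put $\pi_k=\frac12(1-P_{k,k+1})$. Let $\Pi_e$ and $\Pi_o$ be the products of $1-\pi_k$ over even and odd bulk indices.

The even $\pi_k$ commute with each other, and the energy form in the sector acts componentwise. A joint eigencomponent of $\Phi$ with some $\pi_k=1$ vanishes on that wall. Lemma 2 gives $\|(1-\Pi_e)\Phi\|^2\le C/N$, and the same holds for $\Pi_o$. Hence $\tilde\Phi=\Pi_e\Pi_o\Phi$ differs from $\Phi$ by $O(N^{-1/2})$.

For even bulk $k$ we have $\pi_k\tilde\Phi=0$. For odd bulk $k$, the projector $\pi_k$ annihilates $\Pi_o\Phi$ and commutes with all factors of $\Pi_e$ except its two neighbours. So $\|\pi_k\tilde\Phi\|^2$ is at most the weight, in $\Pi_o\Phi$, of the components whose set of even bulk indices with $\pi_j=1$ is a nonempty subset of $\{k-1,k+1\}$. Each such set is counted at most twice. Thus
$$
\sum_{k\ \rm bulk}\|\pi_k\tilde\Phi\|^2\le2\|(1-\Pi_e)\Pi_o\Phi\|^2\le C/N .
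$$

The exchange $P_{k,k+l}$ is a product of adjacent exchanges in which each occurs at most twice. The triangle and Cauchy–Schwarz inequalities then give
$$
\frac1N\sum_{k,\,k+l\ \rm bulk}\langle\Phi,(1-P_{k,k+l})\Phi\rangle\le C\,\frac{l^2}{N^2}+O(N^{-1/2}). \tag{13}
$$

By Lemma 1, rank $k$ corresponds to $s=k/N$. After averaging against continuous functions of the two ranks, $\langle P_{kl}\rangle$ converges to the $\mathbb P$-mean of $\operatorname{tr}M(s)M(s')$. So (13) implies
$$
\int d\mathbb P\int_\beta^{1-\beta-h}\big[1-\operatorname{tr}M(s)M(s+h)\big]\,ds\le Ch^2 .
$$
With $M_1=M(s)$ and $M_2=M(s+h)$, the integrand equals
$$
\tfrac12\operatorname{tr}(M_1-M_2)^2+\tfrac12(1-\operatorname{tr}M_1^2)+\tfrac12(1-\operatorname{tr}M_2^2),
$$
and all three terms are nonnegative. Letting $h\to0$ gives $\operatorname{tr}M^2=1$. By Fatou's lemma, the difference quotients of $M$ are almost surely bounded in $L^2$ along a sequence $h\to0$. Hence $M\in H^1(\beta,1-\beta)$, and $\beta$ was arbitrary. ∎

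Since (9) is an equality, $\mathbb P$ is concentrated on minimisers of (6), up to constant rotations. This describes the Pauli hole in the balanced gas, whose ground state is an $SU(N_c)$ singlet. In a singlet, the atoms of ranks $k$ and $l$ belong to the same component with probability $(1-\langle P_{kl}\rangle)/(N_c+1)$. Along a subsequence, $N_c$ times this probability converges weakly to an average over minimisers of
$$
1-|u(s)^\dagger u(s')|^2 .
$$
The hole therefore has the size of the cloud.

## 6. Conclusions

We have found the exact leading correction to bosonization for a trapped Fermi gas with a bounded number of atoms per component. At every finite scaled repulsion, $E_F-E_B$ converges to the minimum (6). The limit depends on the Young diagram only through its row fractions. For a balanced mixture it is proportional to $N_p^2-1$ within the explicit bounds (10).

The proof gives no rate of convergence and is not uniform as $\alpha\to0$ or $\alpha\to\infty$. The contact formula (12) holds for averages over an arbitrarily short fixed interval of $\alpha$. We have not proved its pointwise version.

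## Appendix: local density approximation for bosons

Consider a box of length $h\sqrt N$ containing $m\le N$ atoms. With Dirichlet or Neumann conditions its energy is $N^2h\,\varepsilon(m/(Nh))+o(N^2)$. The error is uniform in $m$, because the energy increases with $m$ and $\varepsilon$ is continuous.

Dirichlet boxes show that $\limsup E_B/N^2$ is at most the minimum of
$$
\mathcal E[n]=\int\big(\varepsilon(n)+\tfrac12z^2n\big)\,dz,\qquad\int n\,dz=1 .
$$
For a state with $\mathcal D=o(N^2)$, the empirical measures have bounded mean second moment, so their laws are tight. Put Neumann boxes in $|z|\le L$ and keep only the trap energy outside. Let $N\to\infty$, then $h\to0$, then $L\to\infty$. By lower semicontinuity, the mean of $\mathcal E$ under any limiting law is at most $\min\mathcal E$. Strict convexity forces that law to be concentrated on $\rho$.

Finally, add one distinguishable atom in a smooth orbital of width $\sqrt N$ to the ground state of $N-1$ bosons. This costs at most $C(N^{-1}+N+g\sqrt N)\le CN$. The lowest state without symmetry restrictions is bosonic, so $E_B(N)-E_B(N-1)\le CN$. ∎

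## Appendix: energy of a pinned texture

Rotating each flavour by $U(z_i)^\dagger$ turns the pinned direction into $e_0$. It turns $\partial_i$ into the value at $t=1$ of
$$
\nabla_i=\partial_i+tN^{-1/2}\,b[a(z_i)]_i,\qquad b[w]=we_0^\dagger-e_0w^\dagger .
$$
Put $Q=1-e_0e_0^\dagger$ and $R_i=\zeta(z_i)Q_i$, so that $\mathcal N=\sum_iR_i^2$. An atom in the range of $Q$ is called flipped. We write
$$
W=K\mathcal N/N,\qquad D_jB=[\nabla_j,B],\qquad\delta_{ij}=\delta(x_i-x_j),\qquad\kappa=(1+\|a\|_\infty)K^{-1/2}.
$$

For $0\le t\le1$, let $\Phi=f\Psi$ be a normalised symmetric ground state, with energy $E_B+\Delta(t)$. Constants $C$ and terms $O(\kappa)$ have the dependence stated in Proposition 1. All other remainders refer to $N\to\infty$ at fixed $a,v,\zeta,K$, uniformly in $t$.

Equation (4) also holds with $\nabla_i$. The trial function $f=e_0^{\otimes N}$ gives
$$
\Delta(t)=\tfrac12\sum_i\|\nabla_if\|_\Psi^2+\langle W\rangle\le\tfrac12\|a\|_\rho^2+o(1). \tag{14}
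$$
In particular Lemma 1 applies to $|\Phi|$. Define the flavour current
$$
\mathcal J(w)=N^{-1/2}\sum_i\operatorname{Re}\langle\nabla_if,\,b[w(z_i)]_if\rangle_\Psi .
$$
By (14), $|\mathcal J(w)|\le\|a\|_\rho\|w\|_\rho+o(1)$. Also $\Delta(0)=0$, and the Hellmann–Feynman theorem gives $d\Delta/dt=\mathcal J(a)$ for almost every $t$. Therefore (7) follows by integration over $t$ from
$$
\alpha\,\mathcal J(\rho v)=2t\int p\operatorname{Re}(a^\dagger v)\,dz+O(\kappa)+o(1). \tag{15}
$$
We prove (15) by evaluating one collision term in two ways. The test operators are modelled on the Dunkl operators of the delta gas [19].

**Flipped atoms.** Testing the eigenvalue equation with $\mathcal Nf$ gives
$$
\tfrac12\sum_i\langle\nabla_if,\mathcal N\nabla_if\rangle_\Psi+\frac KN\langle\mathcal N^2\rangle=\Delta\langle\mathcal N\rangle+O(1),
$$
since $\|D_i\mathcal N\|=O(N^{-1/2})$. Together with (14), this yields
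$$
\langle\mathcal N\rangle+\sum_i\langle\nabla_if,\mathcal N\nabla_if\rangle_\Psi\le\frac{CN}K+o(N),\qquad\langle\mathcal N^2\rangle\le\frac{CN^2}{K^2}+o(N^2). \tag{16}
$$

For a Hermitian matrix function $\Theta(z)$, define the stress
$$
\mathcal S(\Theta)=\sum_i\langle\nabla_i\Phi,\Theta(z_i)_i\nabla_i\Phi\rangle+\frac g2\sum_{i\ne j}\langle\delta_{ij}\Theta(z_i)_i\rangle .
$$
It is positive in $\Theta$, and $\mathcal S(1)\le CN^2$.

Let $\chi_i=R_i\Phi$. Without $W$, its energy exceeds $E_B\|\chi_i\|^2$ by $\frac12\sum_j\|\nabla_j(R_if)\|_\Psi^2=O(1)$. The other $N-1$ atoms carry at least $E_B(N-1)\|\chi_i\|^2$. Lemma 1 then implies
$$
\tfrac12\|\nabla_i\chi_i\|^2+g\sum_{j\ne i}\langle\chi_i,\delta_{ij}\chi_i\rangle\le CN\|\chi_i\|^2+O(1).
$$
Summing over $i$ gives
$$
\mathcal S(\zeta^2Q)\le CN^2/K+o(N^2). \tag{17}
$$

**Conditions on the walls.** After division by $\exp(\frac g2\sum_{i<j}|x_i-x_j|)$, the function $\Phi$ solves an elliptic system with locally bounded coefficients. It is therefore $H^2$ in each ordering sector, with exponential decay due to the trap, and Green's formula applies.

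On $x_i=x_j$, let $[\![\cdot]\!]$ be the jump from $x_i<x_j$ to $x_i>x_j$, and let $\{\cdot\}$ be the mean of the two sides. Then
$$
[\![\nabla_i\Phi]\!]=g\Phi=-[\![\nabla_j\Phi]\!].
$$
On this wall $\Phi$ is even under $P_{ij}$, while $Y_{ij}=\{(\nabla_i-\nabla_j)\Phi\}$ is odd. Brackets under a wall integral denote pointwise flavour products.

**Momentum balance.** Let $\sigma(z)$ be a smooth Hermitian matrix function, either compactly supported or a scalar with compactly supported derivative. Put $G_i=\sigma_i\nabla_i+\frac12D_i\sigma_i$. Take the real scalar product of the eigenvalue equation with $G_i\Phi$ and integrate in each sector. The wall $x_i=x_j$ contributes
$$
\tfrac12[\![\operatorname{Re}\langle G_i\Phi,(\nabla_i-\nabla_j)\Phi\rangle]\!]-\tfrac14\sum_{l=i,j}[\![\langle\nabla_l\Phi,\sigma_i\nabla_l\Phi\rangle]\!]=\frac g2\{\partial_i\langle\Phi,\sigma_i\Phi\rangle\}.
$$
Walls not involving $i$ give tangential derivatives, which integrate to zero. For the same reason, $\partial_i$ can be replaced here by $\frac12(\partial_i-\partial_j)$. Summing over $i$, we obtain
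$$
\mathcal S(D\sigma)+g\mathcal F=\sum_i\langle x_i\sigma_i\rangle+o(N^{3/2}),\qquad\mathcal F=\sum_{i<j}\int\delta_{ij}\operatorname{Re}\langle Y_{ij},(\sigma_i-\sigma_j)\Phi\rangle . \tag{18}
$$
The remainder consists of $\frac14\sum_i\langle D_i^3\sigma_i\rangle$ and $-\frac{2K}N\sum_i\operatorname{Re}\langle G_i\Phi,R_i^2\Phi\rangle$. It is $O(\sqrt N)$.

For scalar $\sigma$ we have $\mathcal F=0$. Lemma 1 and (2) then give, for smooth compactly supported $\phi$,
$$
\mathcal S(\phi)=N^2\int p\,\phi\,dz+o(N^2).
$$
Now take $\sigma=ve_0^\dagger+e_0v^\dagger$. Direct multiplication gives
$$
\sqrt N\,D\sigma=-2t\operatorname{Re}(a^\dagger v)\,\mathbb 1+\Theta,\qquad e_0^\dagger\Theta e_0=0,\qquad\|\Theta\|\le C(1+\|a\|_\infty),
$$
with $\Theta$ supported in $\{\zeta=1\}$. By Cauchy–Schwarz and (17), $\mathcal S(\Theta)=O(\kappa N^2)+o(N^2)$. Since $e_0^\dagger\sigma e_0=0$, (16) gives $\sum_i\langle x_i\sigma_i\rangle=O(\kappa N^{3/2})+o(N^{3/2})$. Thus
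$$
\alpha\mathcal F/N=2t\int p\operatorname{Re}(a^\dagger v)\,dz+O(\kappa)+o(1). \tag{19}
$$

**The collision term as a current.** Let $B(x)$ be anti-Hermitian and piecewise $C^1$, bounded together with its derivatives. Testing the eigenvalue equation with $B\Phi$ in each sector gives
$$
\sum_{i<j}\int\delta_{ij}\operatorname{Re}\langle Y_{ij},[\![B]\!]\Phi\rangle=-\sum_j\operatorname{Re}\langle\nabla_jf,(D_jB)f\rangle_\Psi-\langle[W,B]\rangle . \tag{20}
$$
The scalar potentials and the derivatives of $\Psi$ drop out because $B$ and $D_jB$ are anti-Hermitian.

We choose $B=B_1+B_2$ so that the left side equals $\mathcal F$. Write $\sigma=b[v]+2e_0v^\dagger$ and define
$$
B_1=\sum_ir_i\,b[v(z_i)]_i,\qquad r_i=\#\{j:x_j<x_i\}-Ns(z_i).
$$
Its jump is $b[v]_i-b[v]_j$. For the remaining part put
$$
L_{ij}=\big((e_0w^\dagger)_i-(e_0w^\dagger)_j\big)(1+P_{ij}),\qquad w=v(z_i)\zeta(z_j)^2,
$$
$$
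T_{ij}=L_{ij}-L_{ij}^\dagger,\qquad B_2=\tfrac12\sum_{i<j}\operatorname{sgn}(x_i-x_j)\,T_{ij}.
$$
On the wall $w=v$, and $L_{ij}^\dagger\Phi$ is even under $P_{ij}$, hence orthogonal to $Y_{ij}$. The left side of (20) is therefore $\mathcal F$.

By Lemma 1, $\max_i|r_i|=o(N)$ in mean square. Hence $\langle[W,B_1]\rangle=o(N)$. By (14), the derivatives falling on $b[v]$ also contribute $o(N)$. The derivative of $-Ns(z_i)$ contributes exactly $N\mathcal J(\rho v)$ to the right side of (20).

The operator $L_{ij}$ annihilates pair states with zero or one flipped atom, and it maps two flipped atoms to one. So $T_{ij}$ annihilates $e_0\otimes e_0$. For $m\in\{i,j\}$, the derivative $D_mT_{ij}$ maps $e_0\otimes e_0$ into the range of $Q_iQ_j$. With $m'$ the other index, we have pointwise
$$
|\langle\nabla_mf,(D_mT_{ij})f\rangle|\le\frac{C(1+\|a\|_\infty)}{\sqrt N}\Big(|\nabla_mf|\big(|R_if|+|R_jf|\big)+|R_{m'}\nabla_mf|\,|f|\Big),
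$$
$$
|\langle f,[W,T_{ij}]f\rangle|\le\frac{CK}N\,|R_iR_jf|\big(|R_if|+|R_jf|\big).
$$
Integrate, sum over pairs, and use Cauchy–Schwarz and (14). The contribution of $B_2$ is at most
$$
C(1+\|a\|_\infty)\sqrt N\Big(\langle\mathcal N\rangle+\sum_m\langle\nabla_mf,\mathcal N\nabla_mf\rangle_\Psi\Big)^{1/2}+\frac{CK}N\big(N\langle\mathcal N^2\rangle\langle\mathcal N\rangle\big)^{1/2}.
$$
By (16) this is $O(\kappa N)+o(N)$. Thus $\mathcal F/N=\mathcal J(\rho v)+O(\kappa)+o(1)$. Comparison with (19) proves (15). ∎

## Appendix: energy of one additional node

Let $V=\frac12\sum_jy_j^2$, and let $w_l$ be the wall $y_l=y_{l+1}$, with measure $\delta(y_{l+1}-y_l)\,dy$. The energy form in the ordered sector is
$$
\int\big(\tfrac12|\nabla\chi|^2+V\chi^2\big)+\frac g2\sum_l\int_{w_l}\chi^2 .
$$
Its lowest eigenvalue is $E_B$. Let $\chi$ be the normalised ground state with a Dirichlet condition on $w_k$, and let $E_B+\Gamma$ be its energy. We may assume $\Gamma\le N$. Averages below refer to $\chi^2$.

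Put $r=y_{k+1}-y_k$. Let $\xi_j=k/N$ for $j>k$ and $\xi_j=k/N-1$ for $j\le k$. Then $|\xi|^2\le N/4$ and
$$
F:=\xi\cdot y=\frac1N\sum_{i\le k<j}(y_j-y_i)\ge0 .
$$
Apply the bound by $E_B$ to the trial function $\chi(y+h\xi)$, with $h>0$. The shift maps the sector onto $\{r>h\}$, and
$$
V(y-h\xi)=V-hF+\tfrac12h^2|\xi|^2 .
$$
Integrate the resulting inequality against $\theta'(h)\,dh$, where $\theta(h)=1-e^{-2gh}$. This gives
$$
\mathcal Q+\Gamma\langle\theta(r)\rangle+\frac g2\langle\theta'(r)\rangle\ge\Big\langle F\int_0^rh\,\theta'(h)\,dh\Big\rangle-\frac{N}{16g^2}, \tag{21}
$$
where
$$
\mathcal Q=\int\theta(r)\big(\tfrac12|\nabla\chi|^2+(V-E_B-\Gamma)\chi^2\big)+\frac g2\sum_{l\ne k}\int_{w_l}\theta(r)\chi^2 .
$$
Test the eigenvalue equation with $\theta(r)\chi$ and integrate by parts:
$$
\mathcal Q=-\frac14\int\theta'(r)(\partial_{k+1}-\partial_k)\chi^2=\frac12\langle\theta''\rangle-\frac14\sum_{l=k\pm1}\int_{w_l}\theta'\chi^2\le\frac12\langle\theta''\rangle .
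$$
Since $\theta''=-2g\theta'$ and $\theta\le1$, inequality (21) becomes
$$
\Gamma\ge\Big\langle g^2e^{-2gr}+\frac F{2g}\big(1-(1+2gr)e^{-2gr}\big)\Big\rangle-\frac1{16\alpha^2}.
$$
Treating $gr\le1$ and $gr>1$ separately gives
$$
\Gamma\ge e^{-2}\big\langle\min(g^2,F/g)\big\rangle-\frac1{16\alpha^2}.
$$
By Lemma 1, with probability tending to one, the leftmost and rightmost $\beta N/2$ atoms are separated by at least $c\sqrt N$. On that event $F\ge c'N^{3/2}$ for every bulk index $k$. As $g=\alpha\sqrt N$, we conclude that $\Gamma\ge c''N$. ∎
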